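\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amscd}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Dcoh}{\operatorname{Dcoh}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Bh}{\widehat{\mathcal{B}}}
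\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Xx}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Clifford double mirrors without flatness or centrality]{On derived equivalence of Clifford double mirrors without flatness or centrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two smooth general Clifford double mirrors are derived equivalent, with no flatness, centrality or genericity assumption. For generic coefficients, all of them, smooth or not, have a common crepant categorical resolution. We also construct a Calabi-Yau complete intersection which is not derived equivalent to any projective noncommutative birational model of its Clifford double mirror.
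\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

Two Calabi-Yau varieties with a common mirror are called double mirrors, and homological mirror symmetry predicts that they are derived equivalent. In the toric setting they come from different decompositions of the degree element $\deg^\vee$ of a reflexive Gorenstein cone $K^\vee$. Decompositions with coefficients $1$ give the Batyrev-Borisov complete intersections. Their derived equivalence was conjectured by Batyrev and Nill \cite{BN08} and proved by Favero and Kelly \cite{FK17}.

\medskip

Borisov and Li \cite{BL16} also allowed the coefficient $1/2$. Such a decomposition, together with a fan $\Sigma$ and a coefficient function $c$, gives a general Clifford mirror $(\Ss,\Bb_0)$. Here $\Ss$ is a complete intersection in a toric stack, and $\Bb_0$ is the even Clifford algebra of a family of quadratic forms on $\Ss$. The construction extends Kuznetsov's work on intersections of quadrics \cite{Kuz08}; see \cite{BW18, KS23} for later developments. Li \cite[Theorem 3.12]{Li16} proved the conjecture of \cite{BL16} that $\D^b(\Ss,\Bb_0)$ does not depend on the decomposition, by identifying it with a factorization category $D_B(K,c)$.

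\medskip

In that theorem $c$ is generic, and there are two more assumptions. The fan must be \emph{central}, and the quadric fibration must be \emph{flat}. Both are restrictive (see \cite[Section 9]{BL16}). A central fan need not exist, and a family of quadratic forms over a base of large dimension tends to vanish somewhere. The purpose of this paper is to determine what happens without these assumptions. Theorem \ref{thm: main} gives the following answer.

\begin{itemize}
\item Any two smooth general Clifford double mirrors are derived equivalent. Here $c$ need not be generic.
\item For central fans, flatness and smoothness can both be dropped if $\Bb_0$ is replaced by an explicit algebra $\Bh$ which also contains the odd part of the Clifford algebra. In the flat case $\Bh$ is Morita equivalent to $\Bb_0$.
\item For generic $c$ the first statement is sharp: $\D^b(\Ss,\Bb_0)\cong D_B(K,c)$ if and only if $(\Ss,\Bb_0)$ is smooth. This can be decided by a finite combinatorial test (Proposition \ref{prop: test}).
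\item For generic $c$, with no other assumption, $D_B(K,c)$ is a crepant categorical resolution of $(\Ss,\Bb_0)$.
\end{itemize}

One would like more, namely that a singular Clifford mirror can always be replaced by a birational noncommutative variety with the correct derived category. This is false. In Theorem \ref{thm: counterexample} we give a Batyrev-Borisov sixfold which is not derived equivalent to any projective noncommutative birational model of its Clifford double mirror.

\medskip

When $\Sigma$ is not central, the Clifford mirror sees only an open part of the Landau-Ginzburg model. This situation is known as an exoflop \cite{Asp15}. Favero and Kelly \cite{FK18} showed that it produces crepant categorical resolutions, and we use their mechanism. The closest results to our first statement concern commutative varieties. Doran, Favero and Kelly \cite{DFK15} treat hypersurfaces by proving that the critical locus is connected. Kelly and Malter \cite{KM24} treat complete intersections when the factorization category is smooth, proper, Calabi-Yau and connected. In both works the connectedness comes from a second, geometric, phase. Our main new ingredient, Proposition \ref{prop: components}, needs no such phase: for every $c$, each connected component of the critical locus meets the zero section of the open part.

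\medskip

The paper is organized as follows. Section \ref{sec: construction} sets up Clifford mirrors for fans which need not be central. Section \ref{sec: equivalence} proves the main theorem. Section \ref{sec: examples} gives examples not covered by \cite{Li16}, and then the sixfold. We work over $\Cc$, and all functors are $\Cc$-linear.

\section{The construction of Clifford double mirrors for adapted fans}\label{sec: construction}

Let $M$ and $N$ be dual lattices of rank $d$. Let $K\subset M_\Rr$ and $K^\vee\subset N_\Rr$ be dual \emph{reflexive Gorenstein cones}. This means that they are full-dimensional, and that there are $\deg\in M$ and $\deg^\vee\in N$ such that $K$ and $K^\vee$ are generated by
\[
K_{(1)}=\{m\in K\cap M\mid \la m,\deg^\vee\ra=1\},\quad
K^\vee_{(1)}=\{n\in K^\vee\cap N\mid \la \deg,n\ra=1\}.
\]
The elements $\deg$ and $\deg^\vee$ lie in the interiors of the cones, and $k=\la\deg,\deg^\vee\ra$ is the \emph{index}. We fix a nonzero coefficient function $c:K_{(1)}\to\Cc$. It is generic only when we say so.

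\medskip

Let $\Sigma$ be a regular simplicial fan with support $K^\vee$ and ray generators in $K^\vee_{(1)}$. We write $\tau(1)$ for the set of ray generators of $\tau\in\Sigma$. The Cox open set $U_\Sigma$ consists of the functions $\zz:K^\vee_{(1)}\to\Cc$ whose zero set is $\tau(1)$ for some $\tau\in\Sigma$. It is acted on by
\[
\hat G=\Big\{\lambda:K^\vee_{(1)}\to\Cc^*\ \Big|\ \prod_n\lambda(n)^{\la m,n\ra}=1\text{ for all $m\in M$ with }\la m,\deg^\vee\ra=0\Big\}.
\]
The \emph{potential}
\[
C(\zz)=\sum_{m\in K_{(1)}}c(m)\prod_{n\in K^\vee_{(1)}}\zz(n)^{\la m,n\ra}
\]
is semiinvariant with respect to a surjective character $\chi:\hat G\to\Cc^*$. Put $G=\ker\chi$. Then $[U_\Sigma/G]$ is the smooth toric Deligne-Mumford stack of $\Sigma$. Its coarse space $X_\Sigma$ is projective over $\Spec\Cc[K\cap M]$. We write $\Crit(C)\subset U_\Sigma$ for the locus $dC=0$. By Euler's identity, $C$ vanishes on it.

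\medskip

Consider a decomposition
\begin{equation}\label{eq: decomposition}
\deg^\vee=\tfrac12(s_1+\cdots+s_{2r})+t_1+\cdots+t_{k-r}
\end{equation}
into linearly independent elements of $K^\vee_{(1)}$, and let $\sigma_0$ be the cone which they span.

\begin{definition}
The fan $\Sigma$ is \emph{adapted} to \eqref{eq: decomposition} if $\sigma_0\in\Sigma$. It is \emph{central} if $\sigma_0$ is a face of every maximal cone.
\end{definition}

Adapted fans always exist: give height $0$ to the $s_\alpha$ and $t_j$, and general positive heights to the other points of $K^\vee_{(1)}$. Since $\sigma_0$ meets the interior of $K^\vee$, its star is a complete fan $\overline\Sigma$ in $N_\Rr/\Rr\sigma_0$. Conversely, any projective simplicial fan whose rays are spanned by the images of chosen points of $K^\vee_{(1)}$ arises in this way. For this, use the values of a strictly convex support function as heights at the chosen points, and general large heights at the remaining points outside $\sigma_0(1)$.

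\medskip

From now on $\Sigma$ is adapted. The cones containing $\sigma_0$, with their faces, define an invariant open set
\[
V=U_{\overline\Sigma}\times\Cc^{2r}\times\Cc^{k-r}\subset U_\Sigma ,
\]
with coordinates $z_\alpha=\zz(s_\alpha)$ and $p_j=\zz(t_j)$ on the last two factors. We have $V=U_\Sigma$ exactly when $\Sigma$ is central. The \emph{zero section} $V_0=\{z=p=0\}\subset V$ is closed in $U_\Sigma$, and $[V_0/G]$ is proper. By \eqref{eq: decomposition},
\[
C|_V=q(z)+\sum_j p_jf_j,\qquad q(z)=\sum_{\alpha,\beta}q_{\alpha\beta}z_\alpha z_\beta,
\]
where $f_j$ and $q_{\alpha\beta}=q_{\beta\alpha}$ are functions on $U_{\overline\Sigma}$.

\medskip

Let $H\subset\hat G$ be the one-parameter subgroup with weight $1$ on the $z_\alpha$, weight $2$ on the $p_j$, and weight $0$ on the other coordinates. Put $\overline G=\hat G/H$. Then $\Pc=[U_{\overline\Sigma}/\overline G]$ is a smooth proper toric Deligne-Mumford stack, and we set
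\[
\Ss=\{f_1=\cdots=f_{k-r}=0\}\subset\Pc .
\]

Suppose that $r>0$. The weight of $z_1$ gives a splitting $\hat G=\overline G\times H$. Thus $[V/\overline G]$ is the total space of a vector bundle $\Ee\oplus\Ff$ on $\Pc$, with fiber coordinates $z$ and $p$. The character $\chi|_{\overline G}$ gives a line bundle $\Ll$, and we have $q:\Sym^2\Ee\to\Ll$ and $f:\Ff\to\Ll$. The $\Zz$-graded Clifford algebra is
\[
\Bb^{\Pc}=\Big(T(\Ee)\otimes\bigoplus_{j\in\Zz}\Ll^{j}\Big)\Big/\big(e\otimes e-q(e)\big),
\]
with $\Ee$ of weight $1$ and $\Ll$ of weight $2$. Let $\Bb=\bigoplus_i\Bb_i$ be its restriction to $\Ss$. Then $\Bb_0$ is the even Clifford algebra of \cite{Kuz08, BL16}. Put
\[
\Bh=\begin{pmatrix}\Bb_0&\Bb_{-1}\\ \Bb_1&\Bb_0\end{pmatrix}.
\]
The functor $\Nn\mapsto\Nn_0\oplus\Nn_1$ identifies graded $\Bb$-modules with $\Bh$-modules. When $r=0$ we put $\Bh=\Bb_0=\Oo_\Ss$.

\begin{definition}
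When $\Ss$ is a complete intersection of codimension $k-r$, we call $(\Ss,\Bb_0)$ a \emph{general Clifford mirror}. Those with the same $K$ and $c$ are \emph{double mirrors}. We call the mirror \emph{flat} if $r=0$, or if the form $q$ is nonzero at every point of $\Ss$.
\end{definition}

The flatness assumption of \cite{Li16} asks for $q$ to be nonzero on all of $\Pc$. The condition on the codimension, which is in force from now on, costs nothing for generic $c$.

\begin{lemma}
For generic $c$ and any adapted fan, $\Ss$ is a complete intersection of codimension $k-r$.
\end{lemma}

\begin{proof}
Take the orbit of $\Pc$ given by a cone $\tau\supset\sigma_0$ with additional generators $n_1,\dots,n_l$. Let $J$ be the set of $j$ such that all monomials of $f_j$ vanish on it. Then $\sum n_i-\sum_{j\in J}t_j$ is nonnegative on $K_{(1)}$, hence on $\deg$. So $l\ge|J|$. The other $f_j$ restrict to nonzero Laurent polynomials with independent generic coefficients. Hence the part of $\Ss$ in this orbit has codimension at least $l+k-r-|J|\ge k-r$ in $\Pc$.
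\end{proof}

Let $\Aa$ be a coherent sheaf of algebras on a proper Deligne-Mumford stack $Z$. We call $(Z,\Aa)$ \emph{smooth} if every coherent $\Aa$-module locally has finite projective dimension. We call a triangulated category \emph{Ext-finite} if $\bigoplus_i\Hom(F,F'[i])$ is finite-dimensional for all $F,F'$.

\begin{lemma}\label{lem: Ext-finite}
The pair $(Z,\Aa)$ is smooth if and only if $\D^b(Z,\Aa)$ is Ext-finite.
\end{lemma}

\begin{proof}
If it is smooth, use properness and the local-to-global spectral sequence. Conversely, let $\Nn$ have infinite projective dimension at $x:\Spec\Cc\to Z$, and let $T$ be the quotient of $x^*\Aa$ by its radical. Then $x_*T$ is a coherent $\Aa$-module, and a minimal resolution at $x$ shows that $\Ext^i(\Nn,x_*T)\ne0$ for all $i\geq 0$.
\end{proof}

\section{Derived equivalence of smooth Clifford double mirrors}\label{sec: equivalence}

\subsection{Derived factorization categories and supports}

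For an invariant open set $U\subset U_\Sigma$, write $\D(U)=\Dcoh_{\hat G}(U,\chi,C)$. Its objects are sequences of equivariant coherent sheaves $F^n$ with $F^{n+2}=F^n(\chi)$, together with periodic maps $\partial:F^n\to F^{n+1}$ such that $\partial^2=C$. It is the quotient of the homotopy category by the thick subcategory generated by totalizations of short exact sequences (see \cite[Section 2]{Hir17}). By variation of GIT \cite{BFK12, HL15}, the category
\[
D_B(K,c):=\D(U_\Sigma)
\]
is independent of $\Sigma$ up to equivalence; see \cite[Theorem 3.2]{BL16} or \cite[Theorem 4.4]{FK17}. This uses only the semiinvariance of $C$, so it holds for every $c$.

\medskip

We use the following standard facts \cite{PV11, Shi12, BFK14, Hir17}.

\begin{enumerate}
\item[(F1)] Every object is isomorphic to one with locally free terms. For such objects, $\Hom(F,F'[i])=\mathbb H^i(U,\sHom(F,F'))^{\hat G}$. The \emph{support} of $F$ is the closed set where it is not locally contractible. The cohomology sheaves of $\sHom(F,F')$ vanish outside the intersection of the two supports. In particular, an object with empty support is zero.
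\item[(F2)] The category $\D(U)$ is the equivariant singularity category of $\{C=0\}\cap U$. Under this identification, the support of a complex is the locus where it is not perfect.
\end{enumerate}

By (F2), all supports lie in $\Crit(C)$. Each critical point $x$ lies in some support, namely that of the structure sheaf of $\overline{\hat Gx}$, because this subvariety is smooth at $x$ and $\{C=0\}$ is not. Restriction to an invariant open set is essentially surjective, since coherent sheaves extend. Together with (F1), this gives
\begin{equation}\label{eq: restriction}
\Crit(C)\subset V\quad\Longrightarrow\quad D_B(K,c)\cong\D(V).
\end{equation}

\begin{lemma}\label{lem: proper}
If $[(\Crit(C)\cap U)/G]$ is proper, then $\D(U)$ is Ext-finite. For generic $c$, the stack $[\Crit(C)/G]$ is proper.
\end{lemma}

\begin{proof}
The cohomology sheaves of $\sHom(F,F')$ satisfy $\mathcal H^{i+2}=\mathcal H^i(\chi)$. Hence $\bigoplus_iH^j(U,\mathcal H^i)^{\hat G}=H^j(U,\mathcal H^0\oplus\mathcal H^1)^G$. This is finite-dimensional by properness, and vanishes for large $j$.

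Let $c$ be generic. If $\tau\in\Sigma$ lies in the boundary of $K^\vee$, then some $m\in K_{(1)}$ is orthogonal to $\tau$. So $C$ restricts to a nonzero generic Laurent polynomial on the orbit of $\tau$. By Bertini's theorem this orbit contains no critical point. The other orbits form the fiber of $X_\Sigma$ over the vertex of $\Spec\Cc[K\cap M]$, which is proper.
\end{proof}

\subsection{Koszul duality without flatness}

The next result is a relative Koszul duality in the spirit of \cite{BEH87, Kuz08, Pos11, Isi13}. Under the assumptions of \cite{Li16}, it is obtained there from \cite{BDFIK14, Hir17}. We give a direct proof which asks nothing of $q$.

\begin{proposition}\label{prop: Koszul}
There is an equivalence $\Psi:\D^b(\Ss,\Bh)\to\D(V)$. It takes perfect complexes to objects supported on $V_0$.
\end{proposition}

\begin{proof}
For $r=0$ this is the theorem of Isik and Shipman \cite{Isi13, Shi12}; see \cite[Proposition 4.8]{Hir17} and \cite[Lemma 3.6]{FK18}. Let $r>0$. Grade $R=\Sym(\Ee^\vee\oplus\Ff^\vee)$ by the weights of $H$. Then the terms of a factorization on $V$ are graded $R$-modules on $\Pc$ with $F^{n+2}=F^n(2)\otimes\Ll$.

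\medskip

\emph{Step 1: the functor $\Psi$.} Let $\Dd=\Bb^{\Pc}\otimes\bigwedge\Ff$, where the two factors commute. Place $\Bb^\Pc$ in cohomological degree $0$, and $\Ff$ in degree $-1$ and weight $2$. The map $f:\Ff\to\Ll\subset\Bb^\Pc_2$ makes $\Dd$ a dg algebra. As $\Ss$ is a complete intersection, $\Dd\to\Bb$ is a quasi-isomorphism. So $\D^b(\Ss,\Bh)$ is the derived category of weight-graded dg $\Dd$-modules $\Nn=\bigoplus\Nn^a_i$ which are bounded in the degree $a$ and have coherent terms.

Let $e_\alpha,\epsilon_j$ be the local bases of $\Ee,\Ff$ dual to $z_\alpha,p_j$. Define
\[
\Psi(\Nn)^n=\bigoplus_{a+i=n}R(i)\otimes\Nn_i^a,\qquad
\partial=d_\Nn+(-1)^a\sum_\alpha z_\alpha e_\alpha+\sum_jp_j\epsilon_j .
\]
The middle term of $\partial$ squares to $q$ and anticommutes with the other two. Those two square to zero and have anticommutator $\sum p_jf_j$. Thus $\partial^2=C$, and $\Psi$ is an exact dg functor. The canonical truncations of an acyclic $\Nn$ form a finite filtration with contractible quotients. Hence $\Psi$ descends to the derived categories.

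Let $E_i$ be the image under $\Psi$ of the free module on a generator of weight $i$ and degree $0$. Identify the Clifford algebra with the exterior algebra as a sheaf of modules. Then $E_i$ is locally the Koszul factorization $R\otimes\bigwedge(\Ee\oplus\Ff)$ with $\partial=\partial_++\partial_-$. Here $\partial_+$ is the wedge product with $\sum z_\alpha e_\alpha+\sum p_j\epsilon_j$, and $\partial_-$ is a contraction. Contractions with the dual basis vectors are null-homotopies for the $z_\alpha$ and $p_j$. So $E_i$ is supported on $V_0$. Since $\Psi$ is local on $\Pc$, the same holds for the image of any perfect complex.

\medskip

\emph{Step 2: the adjoint.} Let $\Phi(F)_i$ be the complex of sheaves on $\Pc$ of weight-preserving $R$-linear maps from $E_i$ to $F$. Right multiplication makes $\Phi(F)=\bigoplus_i\Phi(F)_i$ a dg $\Dd$-module. It has coherent terms and is bounded below. The tensor-Hom adjunction gives natural maps $\Nn\to\Phi\Psi(\Nn)$ and $\Psi\Phi(F)\to F$. The dg functor $\Phi$ is exact, so it takes objects which vanish in $\D(V)$ to acyclic modules.

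Put $\overline F=F/(z,p)F$. Evaluation at the generator gives a surjection of complexes
\[
\mathrm{ev}:\Phi(F)_i^\bullet\to(\overline F{}^{\bullet+i})_{-i}.
\]
We claim that it is a quasi-isomorphism if $(z,p)$ is a regular sequence on the terms of $F$. Locally, grade its kernel by exterior degree. The part $\partial_+^*$ of the differential lowers this degree by one. It is the Koszul differential, so it is exact on the kernel. The rest of the differential does not lower the degree. Thus the lowest component of a cycle has the form $\partial_+^*y$, and subtracting the boundary of $y$ raises the lowest degree. The exterior degree is bounded, so the claim follows.

\medskip

\emph{Step 3: the equivalence.} For $F=\Psi(\Nn)$, the composition of $\Nn\to\Phi\Psi(\Nn)$ with $\mathrm{ev}$ is the identity. So $\Nn\to\Phi\Psi(\Nn)$ is a quasi-isomorphism.

Now let $F$ be locally free. Then $\overline F{}^0$ and $\overline F{}^1$ have finitely many weights, so $\Phi(F)$ has bounded cohomology. Suppose that $\Phi(F)$ is acyclic. Then $\overline F$ is an acyclic periodic complex of vector bundles on the smooth variety $V_0$, so it is locally contractible. Lift a contraction to a map $h$ on $F$. Then $\partial h+h\partial$ is invertible near the given point of $V_0$, so the support of $F$ misses $V_0$. Being closed and $H$-invariant, the support is empty, and $F=0$ in $\D(V)$. By (F1), these two conclusions hold for all $F$.

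Finally, take $\Nn=\tau_{\le m}\Phi(F)$ with $m\gg0$. The cone of $\Psi(\Nn)\to F$ is killed by $\Phi$, so it is zero. Hence $\Psi$ and $\Phi$ are quasi-inverse.
\end{proof}

We obtain a Jacobian criterion for Clifford mirrors.

\begin{proposition}\label{prop: smooth}
\begin{enumerate}
\item The pair $(\Ss,\Bh)$ is smooth if and only if $\Crit(C)\cap V\subset V_0$.
\item If the mirror is flat, then $\Bb_0$ and $\Bh$ are Morita equivalent.
\item The pair $(\Ss,\Bb_0)$ is smooth if and only if it is flat and $(\Ss,\Bh)$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $(\Ss,\Bh)$ is smooth, then every object of $\D(V)$ is supported on $V_0$ by Proposition \ref{prop: Koszul}. So every critical point in $V$ lies on $V_0$. The converse follows from Lemmas \ref{lem: proper} and \ref{lem: Ext-finite}.

(2) We may assume $r>0$. Locally there is $e\in\Ee$ with $q(e)$ invertible. It is a unit of weight one in $\Bb$, so $\Bb$ is strongly graded and $\Nn\mapsto\Nn_0$ is an equivalence.

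(3) By (2), it remains to show that a smooth mirror is flat. Suppose that $r>0$ and that $q$ vanishes at $x\in\Ss$. Near $x$, take a finite projective resolution of $\Bb_1$ over $\Bb_0$. All its terms, and $\Bb_1$ itself, are locally free over $\Oo_\Ss$, so it stays exact on the fiber at $x$. Thus $\bigwedge^{\rm odd}\Cc^{2r}$ has finite projective dimension over the commutative local Artin algebra $\bigwedge^{\rm even}\Cc^{2r}$. It is therefore free. This is impossible, since it is killed by $\bigwedge^{2r}\Cc^{2r}$.
\end{proof}

\subsection{Proof of the main theorem}

Smoothness controls the critical points in $V$. In order to apply \eqref{eq: restriction}, we have to rule out components of the critical locus which lie entirely outside $V$.

\begin{proposition}\label{prop: components}
For every $c$, each connected component $W$ of the image of $\Crit(C)$ in $X_\Sigma$ meets the image of $V_0$.
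\end{proposition}

\begin{proof}
Let $\lambda$ be the one-parameter subgroup of the torus of $X_\Sigma$ given by $\deg^\vee$. It rescales $C$, so it preserves the closed set $W$. Since $\deg^\vee\in K^\vee$ and $X_\Sigma$ is projective over $\Spec\Cc[K\cap M]$, the limit $\lim_{t\to0}\lambda(t)x$ exists for every $x$. So $W$ contains fixed points. Let $\mu$ be the weight of a linearized ample line bundle at a fixed point. It takes finitely many values. We choose its sign so that
\[
\mu\big(\lim_{t\to0}\lambda(t)x\big)<\mu\big(\lim_{t\to\infty}\lambda(t)x\big)
\]
whenever $x$ is not fixed and both limits exist. Let $x\in W$ be a fixed point with minimal $\mu$.

\medskip

Choose a maximal cone $\sigma$ whose chart contains $x$. This chart is a finite quotient of $\Cc^d$, with coordinates $y_n$ for $n\in\sigma(1)$, and we lift $x$ to $\Cc^d$. Write
\[
\deg^\vee=\sum_{n\in\sigma(1)}\rho_n\,n,\qquad\rho_n\in\Qq .
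\]
If $y_n$ has weight $\rho_n$, then $C$ is homogeneous of weight $1$. At $x$ we have $y_n=0$ whenever $\rho_n\ne0$. If all $\rho_n\ge0$, then $\deg^\vee\in\sigma$. In this case the $n$ with $\rho_n>0$ are the generators of $\sigma_0$, so $x$ lies on the zero section and we are done.

\medskip

Suppose instead that $I=\{n\mid\rho_n<0\}$ is not empty. Put $J=\{n\mid\rho_n>1\}$. Let $\bar\rho_n$ be the point of $[0,1]$ nearest to $\rho_n$, and consider
\[
u=\sum_{n\in\sigma(1)}\bar\rho_n\,n-\deg^\vee=\sum_{n\in I}|\rho_n|\,n-\sum_{n\in J}(\rho_n-1)\,n\ne0 .
\]
We claim that $u\in K^\vee$. Let $m\in K_{(1)}$, so that the $\la m,n\ra$ are nonnegative integers. If $\la m,n\ra\ge1$ for some $n\in J$, then $\sum\bar\rho_n\la m,n\ra\ge1$. Otherwise $\sum\bar\rho_n\la m,n\ra\ge\sum\rho_n\la m,n\ra=1$. In both cases $\la m,u\ra\ge0$, and the claim follows because $K_{(1)}$ generates $K$. Hence $\la\deg,u\ra>0$, that is,
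\begin{equation}\label{eq: inequality}
\sum_{n\in J}(\rho_n-1)<\sum_{n\in I}|\rho_n| .
\end{equation}

Let $L\cong\Cc^I$ be the affine subspace through $x$ on which only the $y_n$ with $n\in I$ vary. Give these variables the positive weights $|\rho_n|$. For every $n\in\sigma(1)$, the polynomial $\phi_n=(\partial C/\partial y_n)|_L$ is then homogeneous of weight $\rho_n-1$. It is zero if $\rho_n<1$. If $\rho_n=1$ it is constant, and so it is zero because $x$ is critical. The critical points on $L$ are therefore defined by the $\phi_n$ with $n\in J$.

Suppose that $x$ is their only common zero. Then they define a finite map $L\to\Cc^J$, so some $|I|\times|I|$ minor of its Jacobian matrix is a nonzero polynomial. By \eqref{eq: inequality} such a minor has negative weight, which is absurd.

So there is a critical point $x'\ne x$ on $L$. We have $\lim_{t\to\infty}\lambda(t)x'=x$, hence $x'\in W$. Then $\lim_{t\to0}\lambda(t)x'$ is a fixed point of $W$ with smaller $\mu$, a contradiction.
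\end{proof}

Following \cite[Definition 3.1]{FK18}, a \emph{crepant categorical resolution} of $(\Ss,\Bb_0)$ is a homologically smooth and proper category $\mathsf T$ with exact functors
\[
\pi_*:\mathsf T\to\D^b(\Ss,\Bb_0),\qquad\pi^*:\Perf(\Ss,\Bb_0)\to\mathsf T,
\]
such that $\pi^*$ is both left and right adjoint to $\pi_*$, and $\mathrm{id}\to\pi_*\pi^*$ is an isomorphism. In this context, factorization categories are replaced by their idempotent completions, as in \cite{KM24}.

\begin{theorem}\label{thm: main}
Let $(\Ss,\Bb_0)$ be a general Clifford mirror, given by any decomposition \eqref{eq: decomposition} and any adapted fan $\Sigma$.
\begin{enumerate}
\item If $(\Ss,\Bb_0)$ is smooth, then $\D^b(\Ss,\Bb_0)\cong D_B(K,c)$. Hence any two smooth general Clifford double mirrors are derived equivalent.
\item If $\Sigma$ is central, or if $(\Ss,\Bh)$ is smooth, then $\D^b(\Ss,\Bh)\cong D_B(K,c)$.
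\end{enumerate}
Suppose moreover that $c$ is generic.
\begin{enumerate}
\item[(3)] There is an equivalence $\D^b(\Ss,\Bb_0)\cong D_B(K,c)$ if and only if $(\Ss,\Bb_0)$ is smooth, and likewise for $\Bh$. For central $\Sigma$, the equivalence for $\Bb_0$ exists if and only if the mirror is flat.
\item[(4)] The category $D_B(K,c)$ is always a crepant categorical resolution of $(\Ss,\Bb_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). If $\Sigma$ is central, then $V=U_\Sigma$ and we apply Proposition \ref{prop: Koszul}. If $(\Ss,\Bh)$ is smooth, then $\Crit(C)\cap V=\Crit(C)\cap V_0$ by Proposition \ref{prop: smooth}(1). This invariant set is both open and closed in $\Crit(C)$. By Proposition \ref{prop: components} its complement is empty. Now apply \eqref{eq: restriction} and Proposition \ref{prop: Koszul}.

\medskip

Part (1) follows from (2) and Proposition \ref{prop: smooth}(2),(3).

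\medskip

For (3), $D_B(K,c)$ is Ext-finite by Lemma \ref{lem: proper}. By Lemma \ref{lem: Ext-finite}, any equivalence forces smoothness. In particular $(\Ss,\Bh)$ is smooth when $\Sigma$ is central, and the last assertion follows from Proposition \ref{prop: smooth}(3).

\medskip

For (4), the critical locus lies in $\{C=0\}$ and is proper modulo $G$. So $D_B(K,c)$ is homologically smooth and proper by \cite[Section 2]{FK18}. Since $V_0$ is closed in $U_\Sigma$, objects of $\D(V)$ supported on $V_0$ extend by zero to $U_\Sigma$. This extension $j_*$ is fully faithful, and it is both left and right adjoint to the restriction $j^*$ (see \cite[Section 3]{FK18}). With Proposition \ref{prop: Koszul}, this settles the case $r=0$. For $r>0$ put
\[
\pi_*F=(\Psi^{-1}j^*F)_0,\qquad\pi^*\Mm=j_*\Psi(\Bb\otimes^{L}_{\Bb_0}\Mm).
\]
Then $\pi^*$ is left adjoint to $\pi_*$, and $\pi_*\pi^*\cong\mathrm{id}$. The right adjoint of $\Nn\mapsto\Nn_0$ is $\Mm\mapsto\bigoplus_iR\sHom_{\Bb_0}(\Bb_{-i},\Mm)$. It remains to show that the natural map
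\[
\Bb_i\otimes^L_{\Bb_0}\Mm\to R\sHom_{\Bb_0}(\Bb_{-i},\Mm)
\]
is an isomorphism for perfect $\Mm$. This is local, so we may take $\Mm=\Bb_0$.

Let $\Bb_0\to\Tt=\det\Ee\otimes\Ll^{-r}$ be the projection to the top exterior power. The induced pairings $\Bb_{-i}\otimes\Bb_i\to\Tt$ are perfect, because they are block triangular with the wedge pairings as diagonal blocks. Using this first for $\Bb_0$ and then for $\Bb_i$, we get
\[
R\sHom_{\Bb_0}(\Bb_{-i},\Bb_0)\cong R\sHom_{\Bb_0}\big(\Bb_{-i},\sHom_{\Oo}(\Bb_0,\Tt)\big)\cong\sHom_\Oo(\Bb_{-i},\Tt)\cong\Bb_i .
\]
This composition is inverse to the natural map.
\end{proof}

For generic $c$, the criterion in (3) is combinatorial. Call a finite family of finite subsets of $M$ \emph{overdetermined} if, for some $l\ge1$, it has $l$ nonempty members whose Minkowski sum has dimension less than $l$. By the theorem of Bernstein and Khovanskii (see \cite{Kho16}), this holds exactly when generic Laurent polynomials with these supports have no common zero in the torus.

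\begin{proposition}\label{prop: test}
For generic $c$, the pair $(\Ss,\Bh)$ is smooth if and only if (a) holds. For $r>0$, the pair $(\Ss,\Bb_0)$ is smooth if and only if both (a) and (b) hold.
\begin{enumerate}
\item[(a)] For every $\tau\in\Sigma$ with $\tau+\sigma_0\in\Sigma$, $\sigma_0\not\subset\tau$ and $\tau\not\subset\partial K^\vee$, the following family, indexed by $n\in\tau(1)$, is overdetermined:
\[
\{m\in K_{(1)}\mid\la m,n'\ra=\delta_{nn'}\text{ for all }n'\in\tau(1)\}.
\]
\item[(b)] For every $\tau\in\Sigma$ containing $\sigma_0$, the elements of $K_{(1)}$ orthogonal to $\tau(1)\setminus\sigma_0(1)$, grouped by their values on $\sigma_0(1)$, form an overdetermined family.
\end{enumerate}
\end{proposition}

\begin{proof}
The orbits in $V\setminus V_0$ correspond to the cones with $\tau+\sigma_0\in\Sigma$ and $\sigma_0\not\subset\tau$. Those with $\tau\subset\partial K^\vee$ contain no critical points, by the proof of Lemma \ref{lem: proper}. On the others $C$ vanishes, and the sets in (a) are the supports of its normal derivatives. The sets in (b) are the supports of the restrictions of the $f_j$ and the $q_{\alpha\beta}$, $\alpha\le\beta$, to an orbit of $\Pc$. In each family the sets are disjoint, so the coefficients are independent. Now use Proposition \ref{prop: smooth}.
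\end{proof}

\begin{remark}
By Theorem \ref{thm: main}(2) and Proposition \ref{prop: smooth}(2), flat double mirrors with central fans are derived equivalent even when they are singular. For generic $c$ this gives back \cite[Theorem 3.12]{Li16}.
\end{remark}

\section{Examples}\label{sec: examples}

Throughout this section $c$ is generic.

\subsection{Two examples without a central fan}

The first example should be compared with \cite[Section 9]{BL16}. Let $K^\vee$ be the cone over the cube $\{1\}\times[-1,1]^3$. The decomposition $\deg^\vee=t_1$ gives a K3 orbifold $\Xx$. We also have $\deg^\vee=\frac12(s_1+s_2)$ with $s_{1},s_2=(1;\pm1,0,0)$. There is no central fan for it, since the vertices $(1;\pm1,1,1)$ have the same image modulo $\Rr\sigma_0$.

Take $\overline\Sigma$ with rays through the eight points $(1;0,i,j)$, $(i,j)\ne(0,0)$. Then $\Ss$ is a smooth toric surface of degree $4$, and
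\[
C=g\,z_1z_2+x\,(c_1z_1^2+c_2z_2^2).
\]
Here $x$ is the equation of the toric boundary, and $g$ is a general anticanonical section. The form vanishes at the four points $g=x=0$, so the mirror is not flat either. Indeed $(\Ss,\Bb_0)$ is the K3 surface $w^2=g^2-4c_1c_2x^2$, whose only singularities are four nodes over these points. It is not derived equivalent to $\Xx$.

At these four points $g$ and $x$ are local coordinates. So $dC=0$ gives $z_1z_2=c_1z_1^2+c_2z_2^2=0$, that is, $z=0$. Hence $(\Ss,\Bh)$ is smooth, and $\D^b(\Ss,\Bh)\cong\D^b(\Xx)$.

\medskip

For the second example take variables $a_1,a_2$ of degree $(1,0)$, variables $b_1,b_2$ of degree $(0,1)$, a variable $y$ of degree $(1,1)$, and variables $z_1,\dots,z_4$ of degrees
\[
-\tfrac12(3,1),\quad-\tfrac12(1,3),\quad-\tfrac12(1,1),\quad-\tfrac12(1,1).
\]
Let $M$ be the lattice of Laurent monomials of degree zero, and let $K$ be the cone of nonnegative exponents. The product of all the variables serves as $\deg$. Let $s_\alpha\in N$ be the exponent of $z_\alpha$.

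A ray of $K$ is a minimal positive relation among the degrees, so it involves at most three variables. Any two of $(1,0),(0,1),(1,1)$ form a basis of $\Zz^2$. Hence the ray is generated either by $z_\alpha^2$ times a monomial in $a,b,y$, or by $z_1z_2y^2$. So $K$ is reflexive Gorenstein of index $2$, with $\deg^\vee=\frac12\sum s_\alpha$.

We may take $\Ss=\{a\ne0,\ (b,y)\ne0\}/(\Cc^*)^2$, a small resolution of the nodal quadric threefold. Where $b\ne0$, all the $q_{\alpha\beta}$ move without base points. Where $b=0$, the form $q$ is nondegenerate. By Bertini's theorem and Proposition \ref{prop: smooth}, $(\Ss,\Bb_0)$ is smooth. So Theorem \ref{thm: main}(1) applies to it, and equally to the mirror over the other small resolution.

Suppose that there were a central fan. Let $n\in K^\vee$ be the total degree in $a$ and $b$, and let $\sigma$ be a maximal cone containing $n$. By centrality, the facet of $\sigma$ opposite to $s_1$ lies in $\partial K^\vee$. So it is orthogonal to a monomial of $q_{11}z_1^2$. Such a monomial involves $a$, and therefore $s_1$ occurs in $n$ with a positive coefficient. But $n$ vanishes on $z_1z_2y^2$, a contradiction.

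\subsection{A Clifford mirror with no derived equivalent birational model}

Define $M$ and $K$ in the same way from the following variables and degrees:
\[
\begin{array}{c|c|c|c|c|c|c}
a_1,a_2,a_3&b_1,b_2,b_3&y&p_1,p_2&z_1&z_2&z_3,z_4\\ \hline
(1,0,0)&(0,1,0)&(1,1,0)&(0,0,1)&-\frac12(5,1,1)&-\frac12(1,5,1)&-\frac12(1,1,1)
\end{array}
\]
The degrees add up to zero, so again $\deg$ is the product of all the variables. As above, each ray of $K$ is generated by $p_jz_\alpha^2$ times a monomial in $a,b,y$, or by $p_jz_1z_2y^3$. Hence $K$ is reflexive Gorenstein of rank $10$ and index $2$. If $t_j$ is the exponent of $p_j$, then
\[
\deg^\vee=t_1+t_2=\tfrac12(s_1+s_2+s_3+s_4).
\]

The first decomposition has a central fan \cite[Proposition 2.12]{BL16}. It gives a Batyrev-Borisov complete intersection $\Xx$, which is a smooth proper Deligne-Mumford stack of dimension $6$ with trivial canonical bundle. So $D_B(K,c)\cong\D^b(\Xx)$ is Ext-finite with Serre functor $[6]$.

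For the second decomposition, $q$ is a general symmetric $4\times4$ matrix of polynomials in $a,b,y,p$, where $q_{\alpha\beta}z_\alpha z_\beta$ has degree zero. Let
\[
A=\Cc[a,b,y,p,w]/(w^2-\det q),
\]
with $w$ of degree $(4,4,2)$, and let $\mathbb F$ be its field of fractions of degree zero. For every adapted fan, the generic fiber of $\Bb_0$ is a central simple $\mathbb F$-algebra.

\begin{theorem}\label{thm: counterexample}
Let $Z$ be a projective variety. Let $\Aa$ be a torsion-free coherent sheaf of algebras on $Z$, whose generic fiber is simple with center $\Cc$-isomorphic to $\mathbb F$. Then $\D^b(Z,\Aa)$ is not equivalent to $\D^b(\Xx)$.
\end{theorem}

This covers every such $\Aa$ which is generically Morita equivalent to $\Bb_0$. It also covers algebras on Deligne-Mumford quotient stacks with projective coarse space and trivial generic stabilizer. Indeed, a generating vector bundle turns such an algebra into a Morita equivalent one on the coarse space.

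\medskip

We will show that there are only three candidates for the center of $\Aa$, and exclude each by a local argument. For $\theta=(i,j,l)$ with positive entries, the GIT quotient $\Proj\bigoplus_{m\geq 0}A_{m\theta}$ depends only on the sign of $i-j$. Call it $Z_+$, $Z_0$ or $Z_-$ accordingly. The variety $Z_+$ is a double cover of
\[
S_+=\{a\ne0,\ (b,y)\ne0,\ p\ne0\}/(\Cc^*)^3,
\]
which is a $\Pp^3$-bundle over $\Pp^2\times\Pp^1$. The variety $Z_-$ is obtained by exchanging the roles of $a$ and $b$. The variety $Z_0$ is a double cover of $\Proj\Cc[a_ib_j,y]\times\Pp^1$.

\medskip

We first find local equations along $b=0$. Put $y=1$. The remaining $\Cc^*$ acts with weight $1$ on $a$ and $-1$ on $b$. Let $q'$ be the block of $q$ with indices $3,4$. On $b=0$ we have $q_{22}=q_{23}=q_{24}=0$, so there
\[
\det q=-q_{12}^2\det q'.
\]
Moreover $q_{12}$ and $\det q'$ restrict to a general linear form and a general quadratic form in $p$. Hence $Z_+$ is smooth along $b=0$ away from the root of $q_{12}$.

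Near that root $q'$ is invertible. Let $\left(\begin{smallmatrix}\tilde\varphi&\tilde g\\ \tilde g&\tilde\psi\end{smallmatrix}\right)$ be its Schur complement in $q$. The entries $\tilde\varphi,\tilde g,\tilde\psi$ have weights $4,0,-4$, and $\tilde g$ can replace $p$ as a local coordinate. With $u,v=\tilde g\pm w/\sqrt{-\det q'}$, the equation $w^2=\det q$ becomes
\begin{equation}\label{eq: local}
uv=\tilde\varphi\,\tilde\psi .
\end{equation}
Here $\tilde\varphi$ is a quartic form in $a$, and $\tilde\psi$ is a quartic form in $b$. Their coefficients are power series in $u+v$ and the $a_ib_j$. The constant terms of these coefficients give general quartics $\varphi(a)$ and $\psi(b)$.

\begin{lemma}\label{lem: terminal}
The variety $Z_+$ is terminal with trivial canonical class, and $\Cl(Z_+)_\Qq$ is pulled back from $S_+$.
\end{lemma}

\begin{proof}
The canonical class is trivial because $-K_{S_+}=(4,4,2)$. Each $q_{\alpha\beta}$ has degree $(i,j,1)$ with $i,j\ge1$. Hence, on the open set $b\ne0$, its linear system generates the $1$-jets along the fibers $\Pp^3$. For example, where $a_1b_1p_1\ne0$ we can multiply $p_1a_1^{i-1}b_1^{j-1}$ by $y$ and by the $a_1b_l$. By generic transversality, the corank of $q$ on this set is at most $3$. At a point of corank $e$, the germ of $Z_+$ is the product of a smooth germ with the double cover of the space of symmetric $e\times e$ matrices, branched along $\det=0$.

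\medskip

Since $\{b=0\}$ has codimension $3$, the singular locus of $Z_+$ has codimension at least $3$. Except when $e=3$, the local equation at a singular point has quadratic part of rank at least $2$, by the above and \eqref{eq: local}. Such hypersurface singularities are terminal when their singular locus has codimension at least $3$ \cite[1.42]{Kol13}.

For $e=3$, blow up the origin of $\Cc^6$, and then the proper transform of the rank one locus. This is a log resolution of $(\Cc^6,\frac12\{\det=0\})$. Its exceptional divisors have log discrepancies $6-\frac32$ and $3-1$. So every exceptional divisor over this pair has log discrepancy greater than $1$. Log discrepancies do not decrease on passing to the double cover, which is therefore terminal.

\medskip

A general fiber of $Z_+\to\Pp^2\times\Pp^1$ is a double cover of $\Pp^3$ branched along a nodal octic. The form $q$ is nondegenerate at its point $b=0$, so the ideal sheaf $\mathcal I$ of the nodes is generated by the $3\times3$ minors of $q$. By \cite{Joz78}, there is a resolution
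\[
0\to\bigoplus_{\alpha<\beta}\Oo(-8-d_{\alpha\beta})\to\mathcal G_1\to\mathcal G_0\to\mathcal I\to0 ,
\]
where the $\mathcal G_i$ are sums of line bundles and $d_{\alpha\beta}$ is the degree of $q_{\alpha\beta}$ on $\Pp^3$. For $\alpha<\beta$ we have $d_{\alpha\beta}\le3$. Hence
\[
H^1(\mathcal I(8))\subset\bigoplus_{\alpha<\beta}H^3(\Oo(-d_{\alpha\beta}))=0 .
\]
By Clemens' formula \cite{Cle83} (see also \cite{Che05}), the class group of a nodal double solid with branch surface of degree $2m$ has rank $1+h^1(\mathcal I(3m-4))$. So this rank is $1$ for the general fiber, and hence for the generic fiber.

\medskip

It follows that $\Cl(Z_+)_\Qq$ is spanned by classes from $S_+$ and by prime divisors which do not dominate $\Pp^2\times\Pp^1$. It suffices to show that the latter are invariant under the covering involution. If one is not, then $\det q$ is a square on the fibers over a divisor of $\Pp^2\times\Pp^1$. The fiberwise $1$-jet of $\det q$ then vanishes on a subset of codimension $2$ in $S_+$. But the vanishing of this jet imposes at least three conditions on the $1$-jet of $q$: three in corank at least $2$, and four in corank $1$. So it happens in codimension at least $3$ on $b\ne0$. As $\{b=0\}$ also has codimension $3$, this is a contradiction.
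\end{proof}

We write $G_i$ for the $K$-theory of coherent sheaves.

\begin{lemma}\label{lem: G0}
Each of $Z_+,Z_0,Z_-$ has a closed point whose complete local ring $O$ satisfies $\dim_\Qq G_0(O)_\Qq=\infty$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $Z_0$ and $Z_+$. For $Z_0$ let $T=\Spec\Cc[a_ib_j]$. For $Z_+$ put $a_1=1$ and let $T=\Spec\Cc[a_2,a_3,b_1,b_2,b_3]$. In both cases let $O$ be the complete local ring of \eqref{eq: local} at the origin of $T\times\Cc^2$.

Filter $O$ by giving weight $1$ to the listed generators and weight $2$ to $u$ and $v$. Then $\gr O$ is the coordinate ring of
\[
Q=\{uv=\delta\}\subset T\times\Cc^2,
\]
where $\delta=\varphi(a)\psi(b)$ for $Z_0$, and $\delta=\varphi(1,0,0)\psi(b)$ for $Z_+$. The Rees ring is Noetherian, so taking associated graded modules gives a specialization homomorphism $G_0(O)\to G_0(Q)$.

Let $\Gamma=\{\psi=0\}\subset\Pp^2$, a smooth curve of genus $3$. For $\xi\in\Gamma$, viewed as a line in $\Cc^3$, put
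\[
Q_\xi=\{u=0,\ b\in\xi\}\subset Q .
\]
This is an affine space of dimension $4$.

\medskip

We first show that $[\Oo_{Q_\xi}]$ comes from $G_0(O)$. Choose linear coordinates $b$ such that $\xi=(1:0:0)$ and the line $b_3=0$ is transversal to $\Gamma$ at $\xi$. On $u=b_3=0$, the form $\tilde\psi$ is a binary quartic over a complete local ring, and $\xi$ is a simple root of its reduction. By Hensel's lemma it has a factor $b_2-\eta b_1$. Here $\eta$ is a power series in $v$ and the $a_ib_j$ with no constant term. Consider the equations
\[
u=0,\qquad b_3=0,\qquad b_2-\eta b_1=0,
\]
where for $Z_0$ the last two are multiplied by each $a_i$. They imply \eqref{eq: local}. By the implicit function theorem they define a regular quotient of $O$ of dimension $4$. Their initial forms define $Q_\xi$, so the associated graded ring of this quotient is $\Oo_{Q_\xi}$.

\medskip

It remains to show that the classes $[\Oo_{Q_\xi}]$ span an infinite-dimensional subspace of $G_0(Q)_\Qq$. Let $Q'=\{u=0\}\subset Q$. Its complement is $T\times\Cc^*$. By \cite{Qui73} there is an exact sequence
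\[
G_1(Q)\to G_1(T\times\Cc^*)=G_1(T)\oplus G_0(T)\to G_0(Q')\to G_0(Q).
\]
The summand $G_1(T)$ lifts to $G_1(Q)$, as $Q\to T$ is flat. The group $G_0(T)$ is finitely generated, as $T$ is toric. So the last map has finitely generated kernel.

Let $Q''\subset Q'$ be the open set where $b\ne0$ and $\varphi(a)\ne0$. It is a dense open subset of a vector bundle over $\Gamma$. So $\Pic\Gamma\to\Pic Q''$ also has finitely generated kernel. Restriction to $Q''$ followed by the determinant sends $[\Oo_{Q_\xi}]\in G_0(Q')$ to the pullback of $\Oo_\Gamma(\xi)$. The $\Oo_\Gamma(\xi)$ span $(\Pic\Gamma)_\Qq$, which is infinite-dimensional. The lemma follows.
\end{proof}

The last step of the proof below is the Grothendieck group obstruction of Dao, Iyama, Takahashi and Vial \cite{DITV15}.

\begin{proof}[Proof of Theorem \ref{thm: counterexample}]
Suppose that $\D^b(Z,\Aa)\cong\D^b(\Xx)$. Replacing $Z$ by the relative spectrum of the center of $\Aa$, we may assume that this center is $\Oo_Z$. Then $Z$ is birational to $Z_+$. By Lemma \ref{lem: Ext-finite}, $(Z,\Aa)$ is smooth.

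\medskip

By Grothendieck duality, the Serre functor of $\D^b(Z,\Aa)$ is the tensor product with $R\sHom_Z(\Aa,\omega_Z^\bullet)$. It is isomorphic to $[6]$. So this complex is $\omega_\Aa[6]$ for a bimodule $\omega_\Aa$, and $\omega_\Aa\otimes_\Aa-$ is isomorphic to the identity on coherent modules. This isomorphism passes to the quotient category of modules over any open subset of $Z$. Its value on $\Aa$ therefore commutes with right multiplication by local sections. Thus $\omega_\Aa\cong\Aa$ as bimodules.

We now use the results of Stafford and Van den Bergh \cite[Theorem 1.1 and Section 2]{SV08}. Consider a prime affine algebra which is finite over its center, has finite global dimension, and whose dualizing complex is a shifted invertible bimodule. Then its center is normal with rational singularities, and the canonical module of the center is the center of that bimodule. In our case $\omega_Z\cong\Oo_Z$, and so $Z$ has canonical singularities.

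\medskip

The generators of $\omega_Z$ and $\omega_{Z_+}$ extend to regular forms on a common resolution, so they are proportional. This form vanishes along no prime divisor of $Z$. By Lemma \ref{lem: terminal} it vanishes along every exceptional divisor over $Z_+$. Hence $Z_+\dashrightarrow Z$ extracts no divisors. It follows that $Z$ is the $\Proj$ of the section ring of a big divisor on $Z_+$, namely the transform of a general very ample divisor. By Lemma \ref{lem: terminal}, a multiple of this divisor has class $\theta=(i,j,l)$, and $i,j,l>0$ by bigness. Since $H^0(Z_+,\Oo(m\theta))=A_{m\theta}$, the variety $Z$ is one of $Z_+,Z_0,Z_-$.

\medskip

Let $O$ be the ring from Lemma \ref{lem: G0}, and let $\Lambda=\Aa\otimes O$. This is a semiperfect ring of finite global dimension, so $G_0(\Lambda)=K_0(\Lambda)$ is finitely generated. For each prime $\mathfrak p\subset O$, the $O$-module $\Lambda/\mathfrak p\Lambda$ has support $V(\mathfrak p)$. Its class is a positive multiple of $[O/\mathfrak p]$ plus classes with smaller support. By Noetherian induction, $G_0(\Lambda)_\Qq\to G_0(O)_\Qq$ is surjective. This contradicts Lemma \ref{lem: G0}.
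\end{proof}

\begin{remark}
Thus the categorical resolution in Theorem \ref{thm: main}(4) cannot in general be realized by a sheaf of algebras on a projective birational model. We do not know whether $6$ is the smallest dimension in which this happens. In particular, the case of threefolds is left open.
\end{remark}

\begin{thebibliography}{BDFIK14}

\bibitem[Asp15]{Asp15}
Paul S. Aspinwall.
\newblock Exoflops in two dimensions.
\newblock {\em arXiv:1412.0612}.

\bibitem[BDFIK14]{BDFIK14}
Matthew Ballard, Dragos Deliu, David Favero, M. Umut Isik, and Ludmil Katzarkov.
\newblock On the derived categories of degree $d$ hypersurface fibrations.
\newblock {\em arXiv:1409.5568}.

\bibitem[BEH87]{BEH87}
Ragnar-Olaf Buchweitz, David Eisenbud, and J\"urgen Herzog.
\newblock Cohen-Macaulay modules on quadrics.
\newblock In {\em Lecture Notes in Math.} 1273, pages 58--116. Springer, 1987.

\bibitem[BFK12]{BFK12}
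Matthew Ballard, David Favero, and Ludmil Katzarkov.
\newblock Variation of geometric invariant theory quotients and derived categories.
\newblock {\em arXiv:1203.6643}.

\bibitem[BFK14]{BFK14}
Matthew Ballard, David Favero, and Ludmil Katzarkov.
\newblock A category of kernels for equivariant factorizations and its implications for Hodge theory.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 120:1--111, 2014.

\bibitem[BL16]{BL16}
Lev Borisov and Zhan Li.
\newblock On Clifford double mirrors of toric complete intersections.
\newblock {\em arXiv:1601.00809}.

\bibitem[BN08]{BN08}
Victor Batyrev and Benjamin Nill.
\newblock Combinatorial aspects of mirror symmetry.
\newblock In {\em Contemp. Math.} 452, pages 35--66. Amer. Math. Soc., 2008.

\bibitem[BW18]{BW18}
Lev Borisov and Chengxi Wang.
\newblock On stringy Euler characteristics of Clifford non-commutative varieties.
\newblock {\em arXiv:1805.06817}.

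\bibitem[Che05]{Che05}
Ivan Cheltsov.
\newblock On factoriality of nodal threefolds.
\newblock {\em J. Algebraic Geom.}, 14:663--690, 2005.

\bibitem[Cle83]{Cle83}
C. Herbert Clemens.
\newblock Double solids.
\newblock {\em Adv. Math.}, 47:107--230, 1983.

\bibitem[DFK15]{DFK15}
Charles F. Doran, David Favero, and Tyler L. Kelly.
\newblock Equivalences of families of stacky toric Calabi-Yau hypersurfaces.
\newblock {\em arXiv:1503.04888}.

\bibitem[DITV15]{DITV15}
Hailong Dao, Osamu Iyama, Ryo Takahashi, and Charles Vial.
\newblock Non-commutative resolutions and Grothendieck groups.
\newblock {\em J. Noncommut. Geom.}, 9:21--34, 2015.

\bibitem[FK17]{FK17}
David Favero and Tyler L. Kelly.
\newblock Proof of a conjecture of Batyrev and Nill.
\newblock {\em Amer. J. Math.}, 139:1493--1520, 2017.

\bibitem[FK18]{FK18}
David Favero and Tyler L. Kelly.
\newblock Fractional Calabi-Yau categories from Landau-Ginzburg models.
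\newblock {\em Algebr. Geom.}, 5:596--649, 2018.

\bibitem[Hir17]{Hir17}
Yuki Hirano.
\newblock Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau-Ginzburg models.
\newblock {\em Compos. Math.}, 153:973--1007, 2017.

\bibitem[HL15]{HL15}
Daniel Halpern-Leistner.
\newblock The derived category of a GIT quotient.
\newblock {\em J. Amer. Math. Soc.}, 28:871--912, 2015.

\bibitem[Isi13]{Isi13}
Mehmet Umut Isik.
\newblock Equivalence of the derived category of a variety with a singularity category.
\newblock {\em Int. Math. Res. Not. IMRN}, (12):2787--2808, 2013.

\bibitem[J\'oz78]{Joz78}
Tadeusz J\'ozefiak.
\newblock Ideals generated by minors of a symmetric matrix.
\newblock {\em Comment. Math. Helv.}, 53:595--607, 1978.

\bibitem[Kho16]{Kho16}
Askold G. Khovanskii.
\newblock Newton polytopes and irreducible components of complete intersections.
\newblock {\em Izv. Math.}, 80:263--284, 2016.

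\bibitem[KM24]{KM24}
Tyler L. Kelly and Aimeric Malter.
\newblock Toric exoflops and categorical resolutions.
\newblock {\em arXiv:2407.19822}.

\bibitem[Kol13]{Kol13}
J\'anos Koll\'ar.
\newblock {\em Singularities of the minimal model program}.
\newblock Cambridge Tracts in Mathematics 200. Cambridge University Press, 2013.

\bibitem[KS23]{KS23}
Sheldon Katz and Thorsten Schimannek.
\newblock New non-commutative resolutions of determinantal Calabi-Yau threefolds from hybrid GLSM.
\newblock {\em arXiv:2307.00047}.

\bibitem[Kuz08]{Kuz08}
Alexander Kuznetsov.
\newblock Derived categories of quadric fibrations and intersections of quadrics.
\newblock {\em Adv. Math.}, 218:1340--1369, 2008.

\bibitem[Li16]{Li16}
Zhan Li.
\newblock On derived equivalence of general Clifford double mirrors.
\newblock {\em arXiv:1605.04530}.

\bibitem[Pos11]{Pos11}
Leonid Positselski.
\newblock Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence.
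\newblock {\em Mem. Amer. Math. Soc.}, 212(996), 2011.

\bibitem[PV11]{PV11}
Alexander Polishchuk and Arkady Vaintrob.
\newblock Matrix factorizations and singularity categories for stacks.
\newblock {\em Ann. Inst. Fourier}, 61:2609--2642, 2011.

\bibitem[Qui73]{Qui73}
Daniel Quillen.
\newblock Higher algebraic $K$-theory I.
\newblock In {\em Lecture Notes in Math.} 341, pages 85--147. Springer, 1973.

\bibitem[Shi12]{Shi12}
Ian Shipman.
\newblock A geometric approach to Orlov's theorem.
\newblock {\em Compos. Math.}, 148:1365--1389, 2012.

\bibitem[SV08]{SV08}
J. T. Stafford and Michel Van den Bergh.
\newblock Noncommutative resolutions and rational singularities.
\newblock {\em Michigan Math. J.}, 57:659--674, 2008.

\end{thebibliography}

\end{document}
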